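\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\af}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\f}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\U}{\mathcal U}
\newcommand{\I}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\PicS}{\mathbf{PicS}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cls}{\mathrm{cls}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

\title{Partial Galois cohomology and the Nagata ring}
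\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the seven term sequence of Dokuchaev, Paques and
Pinedo for a partial Galois extension of commutative rings, including its
exactness. Invertible modules are replaced by invertible submodules of the
Nagata ring, and the sequence becomes the beginning of the cohomology sequence
of a mapping cone.
\end{abstract}
\maketitle

\section{Introduction}

Chase, Harrison and Rosenberg \cite{CHR} attached to a Galois extension of
commutative rings an exact sequence of seven terms, which links Galois
cohomology with the Picard and Brauer groups. They deduced it from a sequence
in Amitsur cohomology, obtained in \cite{CR} from a spectral sequence. Direct
arguments were given by Kanzaki \cite{K} and, for the first six terms, by
DeMeyer and Ingraham \cite{DI}. The Galois hypothesis was relaxed by Miyashita
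\cite{Mi} and, recently, by Antony and Ginosar \cite{AnG}.

For partial group actions, Galois theory was developed in \cite{DFP} and
cohomology in \cite{DK}. On this basis Dokuchaev, Paques and Pinedo \cite{DPP}
constructed the six homomorphisms of a partial version of the sequence, and in
joint work with Rocha \cite{DPPR} they established its exactness. Another
derivation starts from the noncommutative sequence of \cite{DR} and passes
through the comparison made in \cite{DPR}. The result is the following.

\begin{teo}\label{main}
Let $R\supseteq R^\af$ be a partial Galois extension of commutative rings,
relative to a unital partial action $\af$ of a finite group $G$. The maps
$\f_1,\dots,\f_6$ of \cite{DPP} are well defined group homomorphisms, and the
sequence
\begin{multline*}
1\to H^1(G,\af,R)\xrightarrow{\f_1}\Pic(R^\af)\xrightarrow{\f_2}
\PicS(R)^{\af^*}\cap\Pic(R)\xrightarrow{\f_3}H^2(G,\af,R)\\
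\xrightarrow{\f_4}B(R/R^\af)\xrightarrow{\f_5}H^1(G,\af^*,\PicS(R))
\xrightarrow{\f_6}H^3(G,\af,R)
\end{multline*}
is exact.
\end{teo}

The purpose of this note is to give a simpler proof. In \cite{DPP} the maps are
built one at a time from chosen isomorphisms of modules. Most of the effort
goes into checking cocycle identities, independence of the choices and
multiplicativity, after which \cite{DPPR} treats exactness term by term. We
embed all the invertible modules in a single commutative ring, the Nagata ring
$T=R(X)$. Tensor products then become products of submodules, and isomorphisms
become units of $T$. This gives a four term exact sequence of complexes, hence
a long exact sequence, and it only remains to recognize two of its terms as
$\Pic(R^\af)$ and $B(R/R^\af)$. We use no result of
\cite{DPP,DPPR,DR,DPR} and no earlier form of the seven term sequence, so the
global case is proved along the way.

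The ingredients have well known sources. Long exact sequences extending the
classical one are due to Villamayor and Zelinsky \cite{VZ} and Hattori
\cite{Ha}. The closest precedent for our method is the work of Takeuchi
\cite{Ta}, who, following MacLane and Hattori, derives such sequences in the
Amitsur and global Galois cases from the mapping cone of a four term sequence
joining the units to the Picard group. The freeness of invertible modules over
$R(X)$ is an instance of Kronecker's method of indeterminates, see
\cite{An,Fe}. The algebras of Lemma~\ref{order} are generalized crossed
products in the sense of \cite{K,DPPR}, and the comparison of a splitting
module with its twists is the usual Skolem--Noether argument, as in
\cite{DI,KO}. Our contribution is to use $R(X)$, to which every unital partial
action extends, as the source of the four term sequence, and to compute the
resulting groups and maps.

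Section~\ref{prelim} collects the background, and Section~\ref{nagata}
produces the long exact sequence. The definitions of the six maps are recalled
in Sections~\ref{first}, \ref{second} and~\ref{third}, where each of them is
identified with a map of that sequence.

Rings have an identity, $R$ is commutative, and $\ot$ stands for $\ot_R$. We
abbreviate ``finitely generated projective'' to \emph{f.g.p.}, and call a
faithful f.g.p.\ module \emph{faithfully projective}. The group of units of a
monoid $S$ is $\U(S)$.

\section{Preliminaries}\label{prelim}

\subsection{Projective modules and the Brauer group}
Let $S$ be a commutative ring. An $S$-algebra $A$ is \emph{Azumaya} if it is
faithfully projective and the natural map $A\ot_SA^\op\to\End_S(A)$ is
bijective. The Brauer classes $[A]$ form the group $B(S)$, and for a
commutative $S$-algebra $S'$ the kernel of $B(S)\to B(S')$ is denoted by
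$B(S'/S)$. We need the following textbook facts, for which see \cite{DI,KO}.

\begin{itemize}
\item[(F1)] Let $Q$ be a faithfully projective $S$-module. The values of the
linear forms on $Q$ generate $S$, the center of $\End_S(Q)$ is $S$, and
$N\mapsto N\ot_SQ$ is an equivalence from $S$-modules to $\End_S(Q)$-modules.
If $N\ot_SQ$ is f.g.p.\ over $S$, then so is $N$.
\item[(F2)] The formation of $\End_S(Q)$, for $Q$ f.g.p., commutes with tensor
products and with base change.
\item[(F3)] Let $S'$ be faithfully flat over $S$. A linear map is bijective, a
module is faithfully projective (or invertible), and an algebra is Azumaya,
provided that this is true after applying $S'\ot_S-$.
\item[(F4)] An $S$-algebra is Azumaya with trivial class if and only if it is
isomorphic to $\End_S(Q)$ for a faithfully projective $Q$
(see \cite[Proposition 5.3]{AG}).
\end{itemize}

\subsection{Partial cohomology of groups}
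A \emph{unital partial action} $\af$ of $G$ on a commutative monoid or ring $S$
consists of idempotents $1_g$ and isomorphisms
$\af_g\colon S1_{g^{-1}}\to S1_g$, such that $\af_1=\id_S$,
$\af_g(1_{g^{-1}}1_h)=1_g1_{gh}$, and $\af_g\af_h=\af_{gh}$ on
$S1_{h^{-1}}1_{(gh)^{-1}}$. We write $g(x)=\af_g(x1_{g^{-1}})$. Then the
identity of $G$ acts trivially, and
\begin{equation}\label{action}
g(1)=1_g,\qquad g(xy)=g(x)g(y),\qquad g(h(x))=1_g\cdot(gh)(x).
\end{equation}
Conversely, maps with these properties (additive, if $S$ is a ring) restrict to
a unital partial action.

An \emph{$n$-cochain} is a function $u$ on $G^n$ with
$u(g_1,\dots,g_n)\in\U(S1_{g_1}1_{g_1g_2}\cdots1_{g_1\cdots g_n})$. The
$n$-cochains form an abelian group $C^n(S)$, whose identity we denote by $1$.
In particular $C^0(S)=\U(S)$, and we put $C^{-1}(S)=1$. The coboundary
\begin{multline*}
(\de u)(g_1,\dots,g_{n+1})=g_1\big(u(g_2,\dots,g_{n+1})\big)\\
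\cdot\prod_{i=1}^nu(g_1,\dots,g_ig_{i+1},\dots,g_{n+1})^{(-1)^i}
\cdot u(g_1,\dots,g_n)^{(-1)^{n+1}},
\end{multline*}
with inverses taken in the respective ideals, makes $C^\bullet(S)$ a complex
\cite[Proposition 1.5]{DK}. We write $Z^n(S)$ for its cocycles,
$H^n(S)=H^n(G,\af,S)$ for its cohomology, and $\cls(u)$ for the class of $u$.

Let $S$ be a ring and $V$ an $S$-module. An additive map $\te\colon V\to V$ is
\emph{$g$-semilinear} if $\te(sv)=g(s)\te(v)$, which implies
$\te(v)=1_g\te(v)=\te(1_{g^{-1}}v)$. We call it a \emph{$g$-operator} if,
moreover, it maps $1_{g^{-1}}V$ bijectively onto $1_gV$. If $g$-semilinear maps
$\te_g$ satisfy $\te_g\te_h=\om(g,h)\te_{gh}$ with $\om\in C^2(S)$, and
$u\in C^1(S)$, then the maps $\te'_g=u(g)\te_g$ satisfy
\begin{equation}\label{rescale}
\te'_g\te'_h=(\om\,\de u)(g,h)\,\te'_{gh}.
\end{equation}

\subsection{Partial Galois extensions}
From now on $G$ is finite, $\af$ is a unital partial action of $G$ on $R$,
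$D_g=R1_g$, and
\[
k=R^\af=\{r\in R\mid g(r)=1_gr\ \text{for all } g\in G\}.
\]
We assume that $R\supseteq k$ is \emph{partial Galois}: there are finitely many
$x_i,y_i\in R$ such that $\sum_ix_i\,g(y_i)$ is $1$ for $g=1$ and $0$
otherwise. This hypothesis enters only through the next lemma, which is part of
\cite[Theorem 4.1]{DFP}. We include its proof.

\begin{lema}\label{descent}
The $k$-module $R$ is faithfully projective. Let $M$ be an $R$-module with
$g$-semilinear maps $\sigma_g$ such that $\sigma_1=\id$ and
$\sigma_g\sigma_h=1_g\sigma_{gh}$. Put
$M^\sigma=\{m\in M\mid\sigma_g(m)=1_gm\ \text{for all } g\}$. Then the
multiplication map $R\ot_kM^\sigma\to M$ is bijective.
\end{lema}

\begin{proof}
The $k$-linear map $\tau=\sum_g\sigma_g$ takes values in $M^\sigma$, and
$\sum_ix_i\tau(y_im)=m$. For $M=R$ and $\sigma_g=g$, the map $\tau$ is the
trace $\mathrm{tr}\colon R\to k$, and this identity provides a dual basis of
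$R$ over its subring $k$. In general $\tau(rm)=\mathrm{tr}(r)m$ for
$m\in M^\sigma$, so $m\mapsto\sum_ix_i\ot\tau(y_im)$ is a two-sided inverse of
the multiplication map.
\end{proof}

\section{On the Picard semigroup and the Nagata ring}\label{nagata}

\subsection{A partial action on $\PicS(R)$}
The isomorphism classes of f.g.p.\ $R$-modules of rank at most one at every
prime form a commutative monoid $\cP=\PicS(R)$ under $\ot$. For an idempotent
$e\in R$, the group of units of $\cP[Re]$ is $\Pic(Re)$. Given an $R$-module
$E$, let ${}^gE$ be $1_{g^{-1}}E$ with the action $r\bullet x=g^{-1}(r)x$. This
is the base change of $E$ along $g\colon R\to D_g$. Since base change is
transitive and respects tensor products, the maps $g[E]=[{}^gE]$ of $\cP$
satisfy \eqref{action}, with idempotents $[D_g]$. They define the partial
action $\af^*$. The invariant units of $\cP$ form the group
\[
H^0(\cP)=\PicS(R)^{\af^*}\cap\Pic(R).
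\]

\subsection{Invertible submodules of $R(X)$}
Let $\Sigma\subseteq R[X]$ be the set of polynomials whose coefficients
generate the unit ideal. It is multiplicatively closed, as one sees modulo each
maximal ideal. The \emph{Nagata ring} is $T=\Sigma^{-1}R[X]$. It contains $R$,
because no nonzero element of $R$ annihilates an element of $\Sigma$. If
$e\in R$ is idempotent and the coefficients of a polynomial $s$ generate $Re$,
then $s+1-e\in\Sigma$, so that $s\in\U(Te)$. Consequently the surjection
$g\colon R\to D_g$, applied to coefficients, extends to a ring homomorphism
$g\colon T\to T1_g$. These maps satisfy \eqref{action}, since they do so on
$R[X]$. Thus $\af$ extends to $T$, with the same idempotents.

Let $\I_e$ be the multiplicative group of the $R$-submodules $J\subseteq Te$
such that $JJ^{-1}=Re$ for some $R$-submodule $J^{-1}\subseteq Te$. The union
$\I$ of the $\I_e$, over all idempotents of $R$, is a commutative monoid, and
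the group of units of $\I\cdot Re$ is $\I_e$. The maps $J\mapsto g(J)$ define a
partial action on $\I$, with idempotents $D_g$.

\begin{lema}\label{frac}
Let $e\in R$ be an idempotent and $J,J'\in\I_e$.
\begin{itemize}
\item[(i)] For any $R$-submodule $N\subseteq T$, multiplication
$J\ot N\to JN$ is bijective. Moreover $[J]\in\Pic(Re)$ and $g[J]=[g(J)]$.
\item[(ii)] Every $R$-isomorphism $J\to J'$ is multiplication by a unique
element of $\U(Te)$.
\item[(iii)] Every element of $\Pic(Re)$ is the class of an element of $\I_e$.
\end{itemize}
\end{lema}

\begin{proof}
(i) Write $e=\sum_ia_ib_i$ with $a_i\in J$ and $b_i\in J^{-1}$. The inverse of
multiplication is $y\mapsto\sum_ia_i\ot b_iy$. The $a_i$ and the linear forms
$x\mapsto b_ix$ are a dual basis of $J$, and $J\ot J^{-1}\cong Re$, so
$[J]\in\Pic(Re)$. The map $g$ restricts to an isomorphism ${}^gJ\to g(J)$.

(ii) Tensor with $T$, and use $J\ot T=Te=J'\ot T$.

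(iii) Let $[M]\in\Pic(Re)$. Choose generators $m_0,\dots,m_{n-1}$ of $M$ and
$f_0,\dots,f_{n-1}$ of its dual $M^*$. For $x\in M$ and $f\in M^*$ define the
following elements of $Te$:
\[
\lambda(x)=\sum_jf_j(x)X^{nj},\qquad \mu(f)=\sum_if(m_i)X^i,\qquad
s=\sum_{i,j}f_j(m_i)X^{i+nj}.
\]
The coefficients of $s$ generate $Re$, so $s\in\U(Te)$. As $M$ has rank one,
$f_j(x)f(m_i)=f(x)f_j(m_i)$, and therefore $\lambda(x)\mu(f)=f(x)s$. It follows
that $\lambda$ is injective and that $\lambda(M)\cdot s^{-1}\mu(M^*)=Re$.
\end{proof}

By the lemma, the maps $u\mapsto Ru$ and $J\mapsto[J]$ give exact sequences
$1\to\U(Re)\to\U(Te)\to\I_e\to\Pic(Re)\to1$, compatible with products and with
the partial actions. Applying them to the values of cochains, we obtain an
exact sequence of complexes
\begin{equation}\label{four}
1\to C^\bullet(R)\to C^\bullet(T)\to C^\bullet(\I)\to C^\bullet(\cP)\to1 .
\end{equation}
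We write $uJ$ for $(Ru)J$.

\subsection{A long exact sequence}
For $n\ge1$ let $\cH^n=\cZ^n/\cB^n$, where
\begin{align*}
\cZ^n&=\{(\om,J)\in Z^n(T)\times C^{n-1}(\I)\mid\om\,\de J=1\},\\
\cB^n&=\{(\de u,\,u^{-1}\de N)\mid u\in C^{n-1}(T),\ N\in C^{n-2}(\I)\}.
\end{align*}
These are the cohomology groups of the mapping cone of
$C^\bullet(T)\to C^\bullet(\I)$.

\begin{prop}\label{long}
There is an exact sequence of abelian groups
\begin{multline*}
1\to H^1(R)\xrightarrow{\iota_1}\cH^1\xrightarrow{\pi_1}H^0(\cP)
\xrightarrow{\partial_1}H^2(R)\\
\xrightarrow{\iota_2}\cH^2\xrightarrow{\pi_2}H^1(\cP)
\xrightarrow{\partial_2}H^3(R)\to\cdots,
\end{multline*}
in which $\iota_n$ is induced by $\om\mapsto(\om,1)$, $\pi_n$ is induced by
$(\om,J)\mapsto[J]$, and
\begin{equation}\label{boundary}
\partial_n(\cls[J])=\cls\big((\de u)^{-1}\big)\quad
\text{for any $u\in C^n(T)$ with $u\,\de J=1$}.
\end{equation}
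\end{prop}

\begin{proof}
This is the usual chase in \eqref{four}. The maps $\iota_n$ and $\pi_n$ are
clearly well defined homomorphisms. A cocycle in $Z^{n-1}(\cP)$ lifts to some
$J$. Since $[\de J]=1$, there is $u$ with $u\,\de J=1$, and then $R\,\de u=1$
shows that $\de u\in Z^{n+1}(R)$. Any other choice for the same cohomology
class has the form $(u\,w\,\de v,\ v^{-1}J\,\de N)$ with $w\in C^n(R)$,
$v\in C^{n-1}(T)$ and $N\in C^{n-2}(\I)$. It changes $\de u$ only by $\de w$.
So $\partial_n$ is well defined, and it is evidently multiplicative.

The class of $(\om,J)$ lies in $\ker\pi_n$ if and only if $J=u^{-1}\de N$ for
some $u$ and $N$, that is, if and only if it has a representative $(\om',1)$.
Such a pair belongs to $\cZ^n$ exactly when $\om'\in Z^n(R)$. Hence
$\ker\pi_n=\mathrm{im}\,\iota_n$. The class \eqref{boundary} is trivial if and
only if $uw$ is a cocycle for some $w\in C^n(R)$, that is, if and only if $J$
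is the second entry of a pair in $\cZ^n$. Hence
$\ker\partial_n=\mathrm{im}\,\pi_n$. Finally, $(\om,1)\in\cB^n$ if and only if
$\om=\de u$ with $u^{-1}\de N=1$ for some $u$ and $N$. For $n=1$ this means
that $\om=\de u$ with $u\in\U(R)$, and for $n>1$ it means that
$\cls(\om)\in\mathrm{im}\,\partial_{n-1}$.
\end{proof}

\section{The sequence $H^1(R)\to\Pic(k)\to H^0(\cP)\to H^2(R)$}\label{first}

Let $J\in\I_1$ be an invertible $R$-submodule of $T$. A $g$-operator on $J$ is
the same as an isomorphism $g(J)\cong{}^gJ\to1_gJ$. By Lemma~\ref{frac}(ii),
the families $(\te_g)_{g\in G}$ of $g$-operators on $J$ are therefore exactly
those of the form
\begin{equation}\label{rankone}
\te_g(x)=u(g)\,g(x),\qquad\text{where } u\in C^1(T)\text{ and } u\,\de J=1 .
\end{equation}
By \eqref{rescale} they satisfy $\te_g\te_h=(\de u)(g,h)\te_{gh}$.

\begin{prop}\label{pic}
For $(f,J)\in\cZ^1$ put
\[
E(f,J)=\{x\in J\mid f(g)g(x)=1_gx\ \text{for all } g\in G\}.
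\]
Then $R\ot_kE(f,J)\cong J$, and $(f,J)\mapsto[E(f,J)]$ induces an isomorphism
$\Psi_1\colon\cH^1\to\Pic(k)$.
\end{prop}

\begin{proof}
The cocycle identity gives $f(1)=1$, so Lemma~\ref{descent} applies to the
operators $\sigma_g=f(g)g$ on $J$. Thus $R\ot_kE(f,J)\cong J$, and $E(f,J)$ is
invertible by (F3). The multiplication map
$E(f,J)\ot_kE(f',J')\to E(ff',JJ')$ is bijective, because it is so after
applying $R\ot_k-$. We thus have a homomorphism $\cZ^1\to\Pic(k)$.

For $u\in\U(T)$ we have $E(\de u,Ru^{-1})=ku^{-1}$. Conversely, if $E(f,J)$ is
free with generator $v$, then $J=Rv$, so $v\in\U(T)$ and $f=\de(v^{-1})$. Hence
the kernel is $\cB^1$.

Given $[E]\in\Pic(k)$, identify $R\ot_kE$ with some $J\in\I_1$. By
\eqref{rankone} the operators $g\ot\id_E$ have the form $f(g)g$ with
$f\,\de J=1$, and their composition law gives $\de f=1$. The map
$E\to E(f,J)$, $x\mapsto1\ot x$, is bijective, again because it is so after
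applying $R\ot_k-$.
\end{proof}

The first three maps are defined in \cite[\S4.2]{DPP} as follows.
\begin{itemize}
\item $\f_1(\cls(f))$ is the class of
$\{r\in R\mid f(g)g(r)=1_gr\ \text{for all } g\}$.
\item $\f_2[E]=[R\ot_kE]$.
\item For $[E]\in H^0(\cP)$ choose $g$-operators $\te_g$ on $E$ (these are the
maps $\psi_{g^{-1}}$ of \cite{DPP}). Then $\f_3[E]=\cls(\om)$, where
$\om\in C^2(R)$ is determined by $\om(g,h)\te_g\te_h=1_g\te_{gh}$.
\end{itemize}

\begin{teo}\label{t123}
These maps are well defined, and $\f_1=\Psi_1\iota_1$,
$\f_2=\pi_1\Psi_1^{-1}$, $\f_3=\partial_1$.
\end{teo}

\begin{proof}
The first two equalities are immediate from Proposition~\ref{pic}. For the
third, identify $E$ with some $J\in\I_1$. Any choice of the $\te_g$ has the
form \eqref{rankone} and gives $\om=(\de u)^{-1}$. Now apply \eqref{boundary}.
\end{proof}

\section{The sequence $H^2(R)\to B(R/k)\to H^1(\cP)$}\label{second}

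\subsection{Splitting modules}
A \emph{splitting module} for a $k$-algebra $A$ is an $R$-$A$-bimodule $P$,
central over $k$ and faithfully projective over $R$, such that
$R\ot_kA^\op\to\End_R(P)$ is bijective. By (F3) and (F4), $A$ has a splitting
module if and only if it is Azumaya and $[A]\in B(R/k)$. We regard $P$ as a
submodule of $V=T\ot P$. Since $P$ is flat, $JP\cong J\ot P$ for every
$R$-submodule $J\subseteq T$.

\begin{lema}\label{split}
Let $P$ be a splitting module for $A$, and let $g\in G$.
\begin{itemize}
\item[(i)] If $J,J'\subseteq T$ are $R$-submodules and $JP=J'P$, then $J=J'$.
\item[(ii)] Let $\te$ be an $A$-linear $g$-operator on $V$, and $\te'$ an
$A$-linear $g$-semilinear map with image $eV$, where $e\in R$ is idempotent.
Then $\te'=t\te$ for a unique $t\in T1_g$, and $t\in\U(Te)$.
\item[(iii)] There is a unique $[M_g]\in\Pic(D_g)$ such that
${}^gP\cong M_g\ot P$ as $R$-$A$-bimodules.
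\end{itemize}
\end{lema}

\begin{proof}
(i) Apply all linear forms on $P$ and use (F1).

(ii) The endomorphism $\te'\te^{-1}$ of $1_gV$ commutes with $T$ and with $A$,
hence with $\End_{T1_g}(1_gV)=T1_g\ot_kA^\op$. So it is a unique scalar
$t\in T1_g$. From $tV=eV$ and (i) we get $Tt=Te$.

(iii) By (F1), ${}^gP\cong M_g\ot P$ as bimodules for an f.g.p.\ module $M_g$,
unique up to isomorphism. Base change along the $k$-algebra maps
$r\mapsto g(r)$ and $r\mapsto1_gr$ gives
\[
\End_{D_g}({}^gP)\cong D_g\ot_kA^\op\cong\End_{D_g}(1_gP).
\]
So ${}^gP$ and $1_gP$ have the same rank at every prime of $R$, and hence so do
$M_g$ and $D_g$.
\end{proof}

\begin{remark}
The $A$-linearity in (iii) is essential: a faithfully projective factor cannot
be cancelled from an isomorphism of mere $R$-modules, contrary to the last
assertion of \cite[Lemma 4.8]{DPP}. Indeed, $R^2\ot L\cong R^2$ for any ideal
class $[L]$ of order two in a Dedekind domain $R$.
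\end{remark}

We write $J_g$ for the values of $J\in C^1(\I)$. For $\om\in C^2(T)$, the
condition $\om\,\de J=1$ then reads
\begin{equation}\label{factor}
\om(g,h)\,J_g\,g(J_h)=1_gJ_{gh}.
\end{equation}

\begin{defi}
A $k$-algebra $A$ \emph{has type} $(\om,J)\in\cZ^2$ if there are a splitting
module $P$ for $A$ and $A$-linear $g$-operators $\te_g$ on $V=T\ot P$ such that
\begin{equation}\label{type}
\te_g\te_h=\om(g,h)\te_{gh},\qquad J_g\,\te_g(P)=1_gP\qquad(g,h\in G).
\end{equation}
\end{defi}

An algebra may have many types. If $A$ has type $z$ and $A'$ has type $z'$,
then $A\ot_kA'$ has type $zz'$: take $P\ot P'$ and the operators
$\te_g\ot\te'_g$ on $V\ot_TV'$.

\subsection{The isomorphism $\cH^2\cong B(R/k)$}
We show that every algebra with a splitting module has a type, that every type
occurs, and that the trivial classes correspond to each other.

\begin{lema}\label{exists}
Let $P$ be a splitting module for $A$, and let $M_g$ be as in
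Lemma~\ref{split}(iii). Then $A$ has a type $(\om,J)$ with $[J_g]=[M_g]^{-1}$.
\end{lema}

\begin{proof}
Choose $J_g\in\I_{1_g}$ with $[J_g]=[M_g]^{-1}$, and bimodule isomorphisms
${}^gP\to J_g^{-1}P$. Tensoring with $T$ gives $T\ot{}^gP\cong1_gV$. Let
$\te_g$ be the composite of this isomorphism with
\[
V\to T\ot{}^gP,\qquad t\ot p\mapsto g(t)\ot1_{g^{-1}}p .
\]
The last map is $g$-semilinear and bijective on $1_{g^{-1}}V$. So $\te_g$ is an
$A$-linear $g$-operator, and $\te_g(P)=J_g^{-1}P$.

The map $\te_g\te_h$ is $gh$-semilinear with image $1_g1_{gh}V$. By
Lemma~\ref{split}(ii), $\te_g\te_h=\om(g,h)\te_{gh}$ for some $\om\in C^2(T)$,
and comparing $(\te_g\te_h)\te_l$ with $\te_g(\te_h\te_l)$ gives $\de\om=1$.
Applying $\te_g\te_h$ to $P$ we find
$g(J_h)^{-1}J_g^{-1}P=\om(g,h)J_{gh}^{-1}P$, which yields \eqref{factor} by
Lemma~\ref{split}(i).
\end{proof}

For $\om\in Z^2(T)$, the \emph{partial crossed product} $T\star_{\af,\om}G$ is
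$\bigoplus_gT1_g\ep_g$ with the multiplication
$(a\ep_g)(b\ep_h)=a\,g(b)\,\om(g,h)\ep_{gh}$. The cocycle identity gives
associativity, and also $\om(1,g)=1_g\om(1,1)$ and $\om(g,1)=g(\om(1,1))$. So
this is a $k$-algebra with identity $\om(1,1)^{-1}\ep_1$.

\begin{lema}\label{order}
If $(\om,J)\in\cZ^2$, then $\Delta=\bigoplus_gJ_g\ep_g$ is a $k$-subalgebra of
$T\star_{\af,\om}G$ which has type $(\om,J)$.
\end{lema}

\begin{proof}
By \eqref{factor}, $\Delta$ is closed under multiplication and
$J_1=R\,\om(1,1)^{-1}$. Hence $\Delta$ is a subalgebra, and it is faithfully
projective as a left $R$-module. Take $P=\Delta$, so that
$V=T\star_{\af,\om}G$, and let $\te_g$ be left multiplication by $1_g\ep_g$.
It maps $T1_{g^{-1}}1_h\ep_h$ bijectively onto $T1_g1_{gh}\ep_{gh}$, so it is a
right $\Delta$-linear $g$-operator. The relations \eqref{type} follow from the
multiplication rule and \eqref{factor}. It remains to show that
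$R\ot_k\Delta^\op\to\End_R(P)$ is bijective.

For $a\in\End_T(V)$ let $\sigma_g(a)$ be $\te_ga\te_g^{-1}$ on $1_gV$ and zero
on $(1-1_g)V$. Then $\sigma_g$ is a $g$-semilinear map of $\End_T(V)$. Scalars
act trivially by conjugation, so $\sigma_1=\id$ and
$\sigma_g\sigma_h=1_g\sigma_{gh}$. If $a(P)\subseteq P$, then
\[
\sigma_g(a)(P)=\sigma_g(a)\big(J_g\te_g(P)\big)=J_g\te_g(a(P))\subseteq P,
\]
so the $\sigma_g$ preserve $\End_R(P)$. An element $a$ is invariant if and only
if it commutes with all the $\te_g$, that is, if and only if it is an
endomorphism of the ring $V$ as a left module over itself. Such an $a$ is right
multiplication by an element of $V$, and it preserves $\Delta$ exactly when
this element lies in $\Delta$. Thus $\End_R(P)^\sigma=\Delta^\op$, and
Lemma~\ref{descent} finishes the proof.
\end{proof}

\begin{lema}\label{trivial}
Let $A$ have type $(\om,J)$. Then $[A]=1$ if and only if $(\om,J)\in\cB^2$.
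\end{lema}

\begin{proof}
Let $P$ and $\te_g$ be as in \eqref{type}. Suppose that $\om=\de u$ and
$J=u^{-1}\de N$. By \eqref{rescale}, the operators $\sigma_g=u(g)^{-1}\te_g$
satisfy $\sigma_g\sigma_h=1_g\sigma_{gh}$. In particular $\sigma_1$ is a
bijective idempotent, so $\sigma_1=\id$. The second relation in \eqref{type}
becomes $\sigma_g(NP)=1_gNP$. By Lemma~\ref{descent} we get $NP\cong R\ot_kQ$,
where $Q=(NP)^\sigma$ is a right $A$-module. Since $N$ is invertible,
$NP\cong N\ot P$ is again a splitting module. By (F2) and (F3), $Q$ is
faithfully projective and $A^\op\cong\End_k(Q)$. Hence $[A]=1$.

Conversely, let $A^\op=\End_k(Q)$ with $Q$ faithfully projective. Then
$P_0=R\ot_kQ$ is a splitting module. By (F1), $P\cong N\ot P_0$ as bimodules
with $N$ f.g.p., and $N$ has rank one because $\End_R(P)\cong\End_R(P_0)$.
Taking $N\in\I_1$, we may assume that $P=NP_0$ and $V=T\ot_kQ$. By
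Lemma~\ref{split}(ii), $\te_g=u(g)(g\ot\id_Q)$ for some $u\in C^1(T)$, so that
$\om=\de u$ by \eqref{rescale}. The second relation in \eqref{type} now reads
$J_g\,u(g)\,g(N)P_0=1_gNP_0$. Cancelling $P_0$ by Lemma~\ref{split}(i), we
obtain $J=u^{-1}\de(N^{-1})$.
\end{proof}

\begin{prop}\label{brauer}
There is an isomorphism $\Psi_2\colon\cH^2\to B(R/k)$ such that
$\Psi_2(\cls(z))=[A]$ whenever $A$ has type $z$.
\end{prop}

\begin{proof}
Let $\Gamma\subseteq\cH^2\times B(R/k)$ be the set of the pairs
$(\cls(z),[A])$ such that $A$ has type $z$. It is closed under products, and it
projects onto both factors by Lemmas~\ref{exists} and~\ref{order}. If $(x,y)$
and $(x,y')$ lie in $\Gamma$, choose $(x^{-1},y'')\in\Gamma$.
Lemma~\ref{trivial} gives $yy''=1=y'y''$, so $y=y'$. Thus $\Gamma$ is the graph
of a surjective homomorphism, whose kernel is trivial by the same lemma.
\end{proof}

The next two maps are defined in \cite[\S5]{DPP} as follows.
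\begin{itemize}
\item $\f_4(\cls(\om))=[R\star_{\af,\om}G]$, where
$R\star_{\af,\om}G=\bigoplus_gD_g\ep_g$.
\item $\f_5[A]=\cls(g\mapsto[M_g])$, where ${}^gP\cong M_g\ot P$ as bimodules.
In \cite{DPP} the representative $A\supseteq R$ is chosen so that $P=A$ is a
splitting module. We allow any representative and any splitting module $P$.
\end{itemize}

\begin{teo}\label{t45}
These maps are well defined, $\f_4=\Psi_2\iota_2$, and
$\f_5[A]=\big(\pi_2\Psi_2^{-1}[A]\big)^{-1}$.
\end{teo}

\begin{proof}
By Lemma~\ref{order}, the algebra $R\star_{\af,\om}G$ has type $(\om,1)$. By
Lemma~\ref{exists}, any choice of $A$ and $P$ gives a type $(\om,J)$ of $A$
with $[M_g]=[J_g]^{-1}$. Both assertions now follow from
Proposition~\ref{brauer}.
\end{proof}

\section{The homomorphism $H^1(\cP)\to H^3(R)$}\label{third}

The last map is defined in \cite[\S6.1]{DPP} by the failure of associativity.
Let $f\in Z^1(\cP)$ and write $f(g)=[M_g]$. Make $M_g$ an $R$-$R$-bimodule by
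$xr=g(r)x$, so that it represents the class denoted there by $\Phi_f(g)$.
Choose bimodule isomorphisms $M_g\ot M_h\to1_gM_{gh}$, written
$x\ot y\mapsto x*y$. Then $\f_6(\cls(f))=\cls(\om)$, where $\om\in C^3(R)$ is
determined by
\[
(x*y)*z=\om(g,h,l)\,\big(x*(y*z)\big)
\qquad(x\in M_g,\ y\in M_h,\ z\in M_l).
\]

\begin{teo}\label{t6}
The map $\f_6$ is well defined and equals $\partial_2$.
\end{teo}

\begin{proof}
Identify $M_g$ with some $J_g\in\I_{1_g}$. By Lemma~\ref{frac}(i), the rule
$x\ot y\mapsto x\,g(y)$ identifies the tensor product of the bimodules $J_g$
and $J_h$ with $J_g\,g(J_h)$. On this module, as on $1_gJ_{gh}$, the right
action of $r$ is multiplication by $(gh)(r)$. By Lemma~\ref{frac}(ii), the
possible choices of $*$ are therefore exactly
\[
x*y=u(g,h)\,x\,g(y),\qquad\text{where } u\in C^2(T)\text{ and } u\,\de J=1 .
\]
Such $u$ exist by \eqref{four}. For any of them,
\begin{align*}
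(x*y)*z&=u(gh,l)\,u(g,h)\;x\,g(y)\,(gh)(z),\\
x*(y*z)&=u(g,hl)\,g(u(h,l))\;x\,g(y)\,(gh)(z).
\end{align*}
The elements $x\,g(y)\,(gh)(z)$ generate the ideal $T1_g1_{gh}1_{ghl}$. Hence
$\om=(\de u)^{-1}$, and \eqref{boundary} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In the exact sequence of Proposition~\ref{long}, replace $\cH^1$ by $\Pic(k)$
and $\cH^2$ by $B(R/k)$, using $\Psi_1$ and $\Psi_2$. By Theorems~\ref{t123},
\ref{t45} and~\ref{t6}, its first six homomorphisms become $\f_1,\dots,\f_6$,
except that the fifth is $\f_5$ followed by inversion. Inversion is an
automorphism of an abelian group which changes neither the kernel nor the image
of a homomorphism into it, so the theorem follows.
\end{proof}

\end{document}
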